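\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sn}{\mathfrak{S}_\ell}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}

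\title[Invariant mixed forms and Macdonald polynomials]
{Invariant mixed forms for reflection groups\\ and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reflection group $W$ acting on $V$, the Hilbert series of the invariant mixed forms $(S(V^*)\ot\wedge V^*\ot\wedge V)^W$ obeys a product formula when $W$ is coincidental. For the other Coxeter groups it has been known only through separate computations. We treat all irreducible finite Coxeter groups and all Shephard groups at once:
\begin{itemize}
\item the coexponents of $W$ fill a Young diagram $\mu$,
\item the orbit space $V/W$ maps to the Hilbert scheme of points in the plane, and the invariant mixed forms degenerate to an algebra built from the Procesi bundle, so that
\item the numerator of the Hilbert series is a specialization of a single Macdonald polynomial $\Ht_\mu$.
\end{itemize}
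This answers a question of Reiner and Shepler for these groups and contains the product formula of Reiner, Shepler and Sommers. It also gives uniform formulas for $q$-Kirkman numbers and for the Betti numbers of spaces of commuting pairs.

For Coxeter groups we further extend the freeness theorem of Reiner and Shepler from the reflection representation to an arbitrary representation.
\end{abstract}

\maketitle

\section{Introduction}

Solomon~\cite{Solomon} showed that the differential forms invariant under a reflection group form an exterior algebra. Reiner and Shepler~\cite{RS} allowed the forms to take values in the reflection representation $V$. For duality groups they found a free module over a slightly smaller exterior algebra, and so proved a conjecture from Coxeter--Catalan combinatorics~\cite{ARR}. They then asked what happens when $V$ is replaced by its exterior powers. Their computation for $F_4$ showed that no formula of the same shape is possible.

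We show that there is a uniform answer nevertheless, and that it is a Macdonald polynomial. We first fix notation and recall what is known.

\subsection*{Exponents and coexponents}
Let $W$ be an irreducible finite reflection group acting on $V=\CC^\ell$, and let $S=S(V^*)$. Then $S^W=\CC[f_1,\ldots,f_\ell]$ for homogeneous $f_i$ of degrees $d_i=e_i+1$. We write $S^W_+$ for the ideal of $S^W$ that they generate. For each representation $U$, the $S^W$-module $(S\ot U)^W$ is free of rank $\dim U$. In particular,
$$
\Omega:=(S\ot V^*)^W\quad\text{and}\quad D:=(S\ot V)^W
$$
have bases $df_1,\ldots,df_\ell$ and $\theta_1,\ldots,\theta_\ell$. Their polynomial degrees are the \emph{exponents} $e_i$ and the \emph{coexponents} $e_i^*$. We list both sequences in increasing order, so that $\theta_1$ is the Euler derivation $\theta_E$. Put $N=\sum e_i$, $N^*=\sum e_i^*$ and $h=d_\ell$.

One calls $W$ a \emph{duality group} if $e_i+e^*_{\ell+1-i}=h$ for all $i$. Finite Coxeter groups are duality groups, and so are \emph{Shephard groups}, the symmetry groups of regular complex polytopes. A duality group is \emph{coincidental} if its exponents form an arithmetic progression. The coincidental groups are $A_\ell$, $B_\ell$, $H_3$, $I_2(m)$ and the non-real Shephard groups. The latter are $G(m,1,\ell)$ for $m\geq 3$ and finitely many groups of rank at most four.

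\subsection*{Mixed forms}
Our main object is the supercommutative algebra
$$
M:=(S\ot\wedge V^*\ot\wedge V)^W
$$
of \emph{invariant mixed forms}, with its Hilbert series
$$
\Hilb(M;q,t,u):=\sum_{i,j,r}\dim\big(S_i\ot\wedge^jV^*\ot\wedge^rV\big)^W\,q^i\,t^j\,u^r .
$$
The coefficient of $u^0$ is due to Solomon, and that of $t^0$ to Orlik and Solomon~\cite{OS80}. Reiner and Shepler found the coefficient of $u^1$ for duality groups. Molchanov~\cite{Molchanov} proposed a product formula for every coefficient of $u^r$ in the real case. Reiner, Shepler and Sommers~\cite{RSS} showed that his proposal fails in general and that a corrected version holds for coincidental groups. Their proof goes case by case, using formulas of Kirillov and Pak~\cite{KP} and of Koike~\cite{Koike}. For the non-coincidental groups they give a separate formula for the monomial family and tables for the exceptional groups; see also~\cite{GNS}. To our knowledge no common formula was known.

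\subsection*{Exponent diagrams}
We identify a partition $\mu$ with its set of cells $(i,j)$, where $i$ is the column and $j$ is the row, both counted from $0$. To each Coxeter or Shephard group we attach a partition $\mu$ of $\ell$ and positive integers $a,b$:
\begin{equation}\label{table}
\begin{array}{c|ccccccc}
W&\text{coincidental}&D_\ell\ (\ell\geq4)&F_4&H_4&E_6&E_7&E_8\\ \hline
\mu&(\ell)&(\ell-1,1)&(2,2)&(2,2)&(3,3)&(5,2)&(4,4)\\
(a,b)&(a,2a)&(2,\ell-2)&(4,6)&(10,18)&(3,4)&(4,6)&(6,10)
\end{array}
\end{equation}
In the first column $a$ is the common difference of the exponents, and is arbitrary if $\ell=1$. In every case
\begin{equation}\label{diagram}
\sum_{k=1}^\ell q^{e_k^*-1}=\sum_{(i,j)\in\mu}q^{ia+jb}.
\end{equation}
We call $(\mu;a,b)$ the \emph{exponent diagram} of $W$. A closely related parametrization of the exponents appears in work of Burns and Suter~\cite{BS}.

\subsection*{Main theorems}
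Let $\Ht_\mu=\sum_\lambda\Kt_{\lambda\mu}(q_1,q_2)\,s_\lambda$ be the modified Macdonald polynomial~\cite{Haiman}, with the convention that the cell $(i,j)$ has weight $q_1^iq_2^j$. We evaluate it on two even and two odd letters:
$$
\Ht_\mu(x_1,x_2\mid y_1,y_2\,;\,q_1,q_2):=\sum_\lambda\Kt_{\lambda\mu}(q_1,q_2)\,s_\lambda(x\mid y),
\qquad
s_\lambda(x\mid y):=\sum_\nu s_\nu(x)\,s_{\lambda'/\nu'}(y).
$$

\begin{theorem}\label{thm-formula}
Let $W$ be an irreducible finite Coxeter group or a Shephard group, with exponent diagram $(\mu;a,b)$. Then
$$
\Hilb(M;q,t,u)=\frac{\Ht_\mu\big(1,\,tu\mid qu,\,q^{e_1}t\,;\,q^a,q^b\big)}{\prod_{i=1}^\ell(1-q^{d_i})}.
$$
\end{theorem}

The formula comes from a description of the algebra $M$. Let $\HH$ be the Hilbert scheme of $\ell$ points in $\CC^2$, and let $\PP$ be its Procesi bundle, a sheaf of algebras on which the symmetric group $\Sn$ acts. Let
$$
A:=\CC1\oplus\CC\alpha\oplus\CC\beta\oplus\CC\gamma
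$$
be the superalgebra in which $\alpha,\beta$ are odd, $\gamma$ is even, and any product of two of these three letters is zero. Give $\alpha,\beta,\gamma$ the tridegrees $qu$, $q^{e_1}t$, $tu$. The group $\Sn$ acts on $A^{\ot\ell}$ with the usual sign rule.

\begin{theorem}\label{thm-structure}
For $W$ as in Theorem~\ref{thm-formula}, there are a $\CC^\times$-equivariant morphism $\kappa:V/W\to\HH$ and a homogeneous ideal $J\subset M$ such that
$$
\bigoplus_{n\geq0}J^n/J^{n+1}\ \cong\ \big(\kappa^*\PP\ot A^{\ot\ell}\big)^{\Sn}
$$
as triply graded $S^W$-algebras.
\end{theorem}

The morphism $\kappa$ classifies a commutative subalgebra of the ring
$$
\EE:=(S\ot V^*\ot V)^W
$$
of invariant endomorphism fields on $V$. This ring also controls forms with values in an arbitrary representation. It acts by transposes on the space $\Omega/S^W_+\Omega$, which has basis $df_1,\ldots,df_\ell$. For an invariant $f$, let $\rk(f)$ be the dimension of the submodule generated by $df$. For a nonzero representation $U$ of a Coxeter group, let $k(U)$ be the largest rank of a parabolic subgroup whose sign character occurs in the restriction of $U$.

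\begin{theorem}\label{thm-free}
Let $W$ be an irreducible finite Coxeter group, $U$ a nonzero representation of $W$, and $I\subset\{1,\ldots,\ell\}$. Suppose that $\rk(f)>k(U)$ for every nonzero homogeneous linear combination $f$ of the $f_i$ with $i\in I$. Then $(S\ot\wedge V^*\ot U)^W$ is a free module over $\bigwedge_{S^W}\{df_i:i\in I\}$.
\end{theorem}

One has $k(\wedge^rV)=r$, because an element of $\wedge V$ that is negated by several simple reflections is divisible by the product of their roots. We will see that $\rk(f)\leq 1$ forces a homogeneous $f$ as above to have degree $h$. So $U=V$ recovers the freeness over $\bigwedge_{S^W}\{df_1,\ldots,df_{\ell-1}\}$ proved in~\cite[Thm.~1.1]{RS} for real groups.

\begin{example}
Let $W$ be cyclic of order $h$, with $V=\CC y$ and $V^*=\CC x$. Then $M$ has the $S^W$-basis
$$
1\ot1\ot1,\qquad 1\ot x\ot y,\qquad x\ot1\ot y,\qquad x^{h-1}\ot x\ot1 .
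$$
Their tridegrees are the four letters $1$, $tu$, $qu$, $q^{e_1}t$ of Theorem~\ref{thm-formula}. In general each cell of $\mu$ contributes one of these letters, and the Macdonald polynomial records how the cells interact.
\end{example}

\begin{example}\label{ex-E8}
For $E_8$, the exponents $e_i$ and the ranks $\rk(f_i)$ fill the diagram $(4,4)$ as follows (see Section~\ref{sec-two}):
$$
\begin{array}{|c|c|c|c|}\hline 1&7&13&19\\ \hline 11&17&23&29\\ \hline\end{array}
\qquad\qquad
\begin{array}{|c|c|c|c|}\hline 8&6&4&2\\ \hline 4&3&2&1\\ \hline\end{array}
$$
Thus $(S\ot\wedge V^*\ot\wedge^rV)^W$ is free over the exterior algebra on the first seven, five, four and two of the $df_i$ for $r=1,2,3,4$, respectively.
\end{example}

\subsection*{Outline}
Section~\ref{sec-implications} draws consequences of Theorem~\ref{thm-formula}, and Section~\ref{sec-hilbert} states the facts we need about $\HH$. In Section~\ref{sec-Q} we construct a commutative algebra $Q\subset\EE$, and in Section~\ref{sec-two} we show that it has two generators. This last step is our only case-by-case argument. We then follow the strategy of~\cite{RS}: Section~\ref{sec-independence} produces invariants that are independent over the fraction field, and Section~\ref{sec-degrees} checks their degree sum. Theorem~\ref{thm-free} is proved in Section~\ref{sec-free}, without any use of the classification. Section~\ref{sec-questions} records what remains open.

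\section{Implications of Theorem~\ref{thm-formula}}\label{sec-implications}

Write $\Phi(q,t,u)$ for the numerator in Theorem~\ref{thm-formula}. It enumerates the tridegrees of an $S^W$-basis of $M$.

\subsection*{The case of one row}
Put $p=q^a$. Macdonald polynomials with one row have the generating function
$$
\sum_{n\geq0}\Ht_{(n)}(x_1,x_2\mid y_1,y_2\,;\,p,q_2)\,\frac{z^n}{(p;p)_n}
=\frac{(-y_1z;p)_\infty\,(-y_2z;p)_\infty}{(x_1z;p)_\infty\,(x_2z;p)_\infty}.
$$
Pair the letter $1$ with $q^{e_1}t$, pair $tu$ with $qu$, and apply the $q$-binomial theorem to each pair. For coincidental $W$ this gives
$$
\Phi(q,t,u)=\sum_{r=0}^\ell u^r\begin{bmatrix}\ell\\ r\end{bmatrix}_{q^a}\ \prod_{i=1}^r(t+q^{e_i^*})\ \prod_{i=1}^{\ell-r}(1+q^{e_i}t),
$$
which is the main theorem of~\cite{RSS}.

\subsection*{The case of $F_4$}
Here $(q_1,q_2)=(q^4,q^6)$ and
$$
\Ht_{22}=s_4+(q_1+q_2+q_1q_2)s_{31}+(q_1^2+q_2^2)s_{22}+q_1q_2(1+q_1+q_2)s_{211}+q_1^2q_2^2s_{1111}.
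$$
The coefficient of $t^2u^2$ in $\Phi$ is the Hall inner product of $\Ht_{22}$ with $s_2^2+q^2s_1^4+q^4s_{11}^2$, namely
$$
1+q^2+q^4+4q^6+4q^8+3q^{10}+8q^{12}+3q^{14}+4q^{16}+4q^{18}+q^{20}+q^{22}+q^{24}.
$$
This agrees with the machine computation in the last example of~\cite[\S13]{RS}.

\subsection*{A positive formula}
Haglund, Haiman and Loehr~\cite[\S4]{HHL} express $\Ht_\mu(x\mid y)$ as a sum over fillings, weighted by two statistics $\operatorname{inv}$ and $\operatorname{maj}$. Hence
$$
\Phi(q,t,u)=\sum_\sigma q^{\,a\operatorname{inv}(\sigma)+b\operatorname{maj}(\sigma)}\prod_{c\in\mu}\sigma(c),
$$
where $\sigma$ runs over the $4^\ell$ fillings of $\mu$ by the even letters $1,tu$ and the odd letters $qu,q^{e_1}t$. So the degrees of a basis of $M$ can be read from the exponent diagram.

\subsection*{Kirkman numbers}
For real $W$, the parking space of~\cite{ARR} has graded character $\det(1-q^{h+1}w)/\det(1-qw)$. The graded multiplicity of $\wedge^rV$ in it is the \emph{$q$-Kirkman number} $\operatorname{Kirk}_r(q)$. The conjecture settled in~\cite{RS} came from the case $r=1$. By Molien's theorem, setting $t=-q^{h+1}$ in Theorem~\ref{thm-formula} gives all of them:
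$$
\sum_{r=0}^\ell\operatorname{Kirk}_r(q)\,u^r=\frac{\Ht_\mu\big(1,\,-q^{h+1}u\mid qu,\,-q^{h+2}\,;\,q^a,q^b\big)}{\prod_{i=1}^\ell(1-q^{d_i})}.
$$

\subsection*{Commuting pairs}
Let $G$ be a compact connected simple Lie group with maximal torus $T_G$ and Weyl group $W$. Baird~\cite{Baird} showed that the identity component of $\{(g,g')\in G^2:gg'=g'g\}$ has complex cohomology $H^*(G/T_G\times T_G^2)^W$. By Borel's description of $H^*(G/T_G)$ this is $M/S^W_+M$, with polynomial degrees doubled. Its Poincar\'e polynomial is therefore
$$
\Ht_\mu\big(1,z^2\mid z^3,z^3\,;\,z^{2a},z^{2b}\big).
$$

\section{The Hilbert scheme connection}\label{sec-hilbert}

The points of $\HH$ are the ideals of colength $\ell$ in $\CC[X,Y]$. For a partition $\mu$ of $\ell$, let $I_\mu$ be the ideal spanned by the monomials $X^iY^j$ with $(i,j)\notin\mu$. We use two theorems.

\begin{theorem}[Haiman~\cite{Haiman}]\label{haiman}
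The Procesi bundle $\PP$ is a quotient of the sheaf of algebras $\mathcal O_\HH[X_1,Y_1,\ldots,X_\ell,Y_\ell]$, equivariant for $\Sn$ and for the torus $(\CC^\times)^2$, with the following properties.
\begin{enumerate}
\item[(a)] It is locally free of rank $\ell!$.
\item[(b)] Its fiber at a set of $\ell$ distinct points is the ring of functions on the $\ell!$ orderings of that set.
\item[(c)] In its fiber at $I_\mu$, the irreducible $\Sn$-module indexed by $\lambda$ has bigraded multiplicity $\Kt_{\lambda\mu}(q_1,q_2)$, where $q_1$ and $q_2$ record the degrees in the $X_i$ and in the $Y_i$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Evain~\cite{Evain}; see also~\cite{MS}]\label{evain}
Grade $\CC[X,Y]$ by $\deg X=a$ and $\deg Y=b$, where $a,b>0$. The homogeneous ideals in $\HH$ with a given Hilbert function form a connected subvariety.
\end{theorem}

We also need two standard identities~\cite{Macdonald,Haiman}:
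\begin{equation}\label{identities}
\begin{aligned}
\Ht_\mu(x_1,x_2\mid y_1,y_2\,;\,1,1)&=(x_1+x_2+y_1+y_2)^\ell,\\
\Kt_{\lambda'\mu}(q_1,q_2)&=\Kt_{\lambda\mu}(q_1^{-1},q_2^{-1})\prod_{(i,j)\in\mu}q_1^iq_2^j .
\end{aligned}
\end{equation}
Finally, by Berele and Regev~\cite{BR}, the irreducible $\Sn$-module indexed by $\lambda$ occurs in $A^{\ot\ell}$ with graded multiplicity $s_\lambda(1,tu\mid qu,q^{e_1}t)$.

\section{Invariant endomorphisms for duality groups}\label{sec-Q}

In this section $W$ is any duality group. The algebra $Q$ constructed here is not new. It is a form of the multiplication of vector fields on $V/W$ studied by Givental~\cite{Givental}, Saito~\cite{Saito}, Dubrovin~\cite{Dubrovin} and Hertling~\cite{Hertling}, and extended to duality groups by Kato, Mano and Sekiguchi~\cite{KMS}; see also~\cite{GMS}. We give a short direct construction of what we need.

\subsection*{Two lattices}
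Let $T=\Hom_{S^W}(\Omega,S^W)$, with basis $\partial_1,\ldots,\partial_\ell$ dual to the $df_i$. We regard $T$ as a module of invariant rational vector fields on $V$, so that $D\subset T$.

For a reflecting hyperplane $H=\ker l_H$, let $m_H$ be the order of its pointwise stabilizer $W_H$. Up to scalars, the coefficient matrices of the $df_i$ and of the $\theta_i$ have determinants $\prod_Hl_H^{m_H-1}$ and $\prod_Hl_H$; see~\cite[\S6]{RS}. Hence $\det(\theta_i(f_j))$ is the discriminant
$$
\Delta=\prod_Hl_H^{m_H}.
$$
It is a squarefree element of $S^W$, of degree $\sum_Hm_H=N+N^*=\ell h$.

\begin{lemma}\label{lem-lattices}
One has $\EE=\{\phi\in\End_{S^W}(T):\phi(D)\subset D\}$.
\end{lemma}

\begin{proof}
An element of $\EE$ preserves $D$. Its transpose preserves $\Omega$, so it also preserves $T$.

Conversely, any $\phi$ in the right side is an invariant endomorphism field with rational coefficients. It has no poles away from the reflecting hyperplanes, since $D$ spans $V$ there. Fix $H$, and choose dual bases $x_i$ of $V^*$ and $y_i$ of $V$ such that $x_1=l_H$ and $W_H$ fixes $x_2,\ldots,x_\ell$. By $W_H$-invariance, $x_1$ divides the $y_1$-coefficient of every element of $D$, and $x_1^{m_H-1}$ divides the $dx_1$-coefficient of every element of $\Omega$. Comparing determinants, we see that over the localization of $S$ at $(x_1)$ the modules generated by $D$ and $T$ have bases
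$$
x_1y_1,\ y_2,\ldots,y_\ell\qquad\text{and}\qquad x_1^{1-m_H}y_1,\ y_2,\ldots,y_\ell .
$$
Since $\phi$ preserves the first module, $\phi(y_2),\ldots,\phi(y_\ell)$ and the $y_1$-coefficient of $\phi(y_1)$ have no pole along $H$. Since it preserves the second, the other coefficients of $\phi(y_1)$ have none either.
\end{proof}

\subsection*{A commutative subalgebra}
Let $K$ be an algebraic closure of the fraction field of $S$. Let $\EE'\subset\EE$ be the $S^W$-span of the elements $df_i\ot\theta_j$; thus $\EE'=\Hom_{S^W}(T,D)$. Since every $\theta_j(f_i)$ lies in $S^W_+$,
\begin{equation}\label{Eprime}
\EE'\text{ acts as zero on }D/S^W_+D\text{ and on }\Omega/S^W_+\Omega .
\end{equation}

\begin{proposition}\label{prop-Q}
There are a graded commutative $S^W$-subalgebra $Q\subset\EE$ and an element $E\in Q$ of degree $h$ with the following properties.
\begin{enumerate}
\item[(a)] $E(T)=D$, and $\det E$ is a nonzero multiple of $\Delta$.
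\item[(b)] $K\ot_{S^W}Q$ is the algebra of all diagonal matrices for some basis of $K\ot V$.
\item[(c)] $\EE=Q+\EE'$.
\item[(d)] The map $\phi\mapsto\phi(\theta_E)$ is an isomorphism $Q\to D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R=\CC[f_1,\ldots,f_{\ell-1}]$ and $T_R=\bigoplus_jR\,\partial_j$. The entries $\theta_i(f_j)$ have degree less than $2h$. So their matrix can be written as $f_\ell C_1+C_0$, with $C_0$ and $C_1$ defined over $R$. By~\cite[Lemma~9.4]{RS}, some vector lying on no reflecting hyperplane is a zero of $f_1,\ldots,f_{\ell-1}$. Hence $f_\ell^\ell$ occurs in $\Delta$, and $\det C_1$ is a nonzero constant.

Multiplying by $C_1^{-1}$, we obtain a basis of $D$ of the form $f_\ell\partial_j-Z(\partial_j)$ with $Z\in\End_R(T_R)$. Therefore $T_R\to T/D$ is an isomorphism of graded $R$-modules, and it carries $Z$ to multiplication by $f_\ell$. Extend $Z$ to $T$, and define
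$$
E:=f_\ell-Z,\qquad Q:=\text{the centralizer of $Z$ in }\End_{S^W}(T).
$$
Then (a) holds. The characteristic polynomial of $Z$ is $\Delta$ up to a scalar, viewed as a polynomial in $f_\ell$. It is squarefree, so $Z$ has $\ell$ distinct eigenvalues in $K$. This gives (b), and shows that $Q$ is commutative and torsion-free of rank $\ell$. Each element of $Q$ preserves $T$ and $D=E(T)$, so $Q\subset\EE$ by Lemma~\ref{lem-lattices}.

An element $\psi\in\EE$ induces an $S^W$-linear endomorphism of $T/D$, that is, an $R$-linear endomorphism of $T_R$ commuting with $Z$. Let $\phi\in Q$ be its extension to $T$. Then $\psi-\phi$ maps $T$ into $D$, which proves (c).

The Jacobian matrix $d\theta_j$ of $\theta_j$ lies in $\EE$, and Euler's identity gives $d\theta_j(\theta_E)=e_j^*\theta_j$. Hence $\EE(\theta_E)=D$. By (c), \eqref{Eprime} and Nakayama's lemma, $Q(\theta_E)=D$. Comparing ranks gives (d).
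\end{proof}

Put $\Qb=Q/S^W_+Q$. By (d), this graded algebra has Hilbert series $\sum_kq^{e_k^*-1}$, and $D/S^W_+D$ is a free $\Qb$-module on $\theta_E$. By (c) and \eqref{Eprime}, $\Qb$ is the image of $\EE$ in $\End(D/S^W_+D)$.

\subsection*{Coxeter and Shephard groups}
For these groups the Hessian matrix $\mathsf h$ of $f_1$ maps $D$ isomorphically onto $\Omega$. In the real case this is clear, since $f_1$ is a nondegenerate quadratic form. For Shephard groups it is a theorem of Orlik and Solomon~\cite{OS88}.

\begin{proposition}\label{prop-gorenstein}
Let $W$ be a Coxeter or Shephard group. Then $\phi\mapsto\phi^\tp(df_1)$ is an isomorphism $Q\to\Omega$, the algebra $\Qb$ is Gorenstein, and
\begin{equation}\label{selfdual}
N-N^*=\ell(e_1-1).
\end{equation}
\end{proposition}

\begin{proof}
For $\phi\in Q$, put $\phi^*=\mathsf h^{-1}\phi^\tp\mathsf h$. This map preserves $D$. Its transpose $\mathsf h\phi\mathsf h^{-1}$ preserves $\Omega$, so $\phi^*\in\EE$ by Lemma~\ref{lem-lattices}. Since $\mathsf h(\theta_E)=e_1\,df_1$, we have
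$$
(\phi^*)^\tp(df_1)=e_1^{-1}\,\mathsf h\big(\phi(\theta_E)\big).
$$
By Proposition~\ref{prop-Q}(d), these elements exhaust $\Omega$. So $df_1$ generates $\Omega$ over $\EE$. By Proposition~\ref{prop-Q}(c), \eqref{Eprime} and Nakayama's lemma, it generates $\Omega$ over $Q$. Comparing ranks gives the first claim. Comparing degrees then gives $e_i=e_1+e_i^*-1$, and hence \eqref{selfdual}.

Finally, $T\cong D\cong Q$ as $Q$-modules, and $\Omega$ is dual to $T$. So $\Qb$ is isomorphic to its own dual as a $\Qb$-module.
\end{proof}

It follows that $\rk(f)$ is the dimension of the ideal of $\Qb$ generated by the element corresponding to $df$. This dimension is at most $1$ only on the socle, which is spanned by $df_\ell$.

\section{Two generators suffice}\label{sec-two}

\begin{proposition}\label{prop-two}
Let $W$ be a Coxeter or Shephard group with exponent diagram $(\mu;a,b)$. Then $\Qb$ is generated by homogeneous elements $X$ and $Y$, possibly zero, of degrees $a$ and $b$.
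\end{proposition}

\begin{proof}
There are three cases.

\medskip\noindent
{\sf The infinite families.}
We use the description of $\Qb$ as the image of $\EE$ in $\End(D/S^W_+D)$.

For $G(m,1,\ell)$ with $m\geq2$, take $X=\diag(x_1^m,\ldots,x_\ell^m)$. The derivations $X^k\theta_E$ with $0\leq k<\ell$ are the usual basis of $D$, so $X$ generates $\Qb$.

For $A_\ell$, let $V$ be the hyperplane $\sum z_i=0$ in $\CC^{\ell+1}$, and let $\pr$ be the orthogonal projection onto it. Take $\theta_k=\pr(z_1^k,\ldots,z_{\ell+1}^k)$ and $X=\pr\circ\diag(z_1,\ldots,z_{\ell+1})$. Then $X\theta_k\equiv\theta_{k+1}$ modulo $S^W_+D$, so again $X$ generates.

For $D_\ell$, take $X=\diag(x_1^2,\ldots,x_\ell^2)$. The usual basis of $D$ consists of the $X^k\theta_E$ with $0\leq k\leq\ell-2$ and the gradient of $x_1\cdots x_\ell$. This gradient corresponds to an element $Y\in\Qb$ of degree $\ell-2$, and $X,Y$ generate.

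\medskip\noindent
{\sf Rank at most four.}
There is nothing to prove for $\ell\leq2$. For $\ell\geq3$, the maximal ideal $\mathfrak m$ of $\Qb$ has dimension at least two, while the socle has dimension one. So $\mathfrak m^2\neq0$, and $\mathfrak m^2$ contains the socle, which is the component of top degree. By \eqref{diagram}, the remaining basis elements of $\mathfrak m$ are one of degree $a$ and, if $\ell=4$, one of degree $b$.

\medskip\noindent
{\sf The groups $E_6$, $E_7$, $E_8$.}
Put $f=f_{\ell-1}$ and $d=d_{\ell-1}$, so that $d=9,14,24$, respectively. In each case
$$
h-d=a\qquad\text{and}\qquad\ell a=2d .
$$
The number $d$ divides exactly one degree $d_i$ and exactly one codegree $e_i^*-1$. By~\cite[Thm.~1.2]{LM}, some element of $W$ has an eigenvector that lies on no reflecting hyperplane and whose eigenvalue has order $d$. Every $f_i$ other than $f$ vanishes at this vector. So $\Delta$ is nonzero modulo the ideal $\mathfrak a=(f_i:i\neq\ell-1)$ of $S^W$.

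The algebra $Q'=Q/\mathfrak aQ$ is free of rank $\ell$ over $\CC[f]$, and $Q'/fQ'=\Qb$ vanishes in degree $h$. Hence $E=fX$ in $Q'$, for some $X$ of degree $a$. By Proposition~\ref{prop-Q}(a), multiplication by $X$ on $Q'\cong T/\mathfrak aT$ has nonzero determinant. This determinant is homogeneous of degree $\ell a=2d$, so it is a scalar multiple of $f^2$. Thus $\dim Q'/XQ'=2$, and $\dim\Qb/X\Qb\leq2$.

Let $Y\in\Qb$ be a nonzero element of degree $b$. It does not lie in $X\Qb$, because $\Qb$ vanishes in degree $b-a$. So $1$ and $Y$ span $\Qb/X\Qb$, and $X,Y$ generate $\Qb$.
\end{proof}

For $E_8$, the algebra $\Qb$ vanishes in degrees $20$ and $24$, so $\Qb=\CC[X,Y]/(X^4,Y^2)$. The monomial $X^iY^j$ generates an ideal of dimension $(4-i)(2-j)$. These are the ranks shown in Example~\ref{ex-E8}.

\section{Independence over the fraction field}\label{sec-independence}

In this section and the next, $W$ is a Coxeter or Shephard group. Let $\chi_1,\ldots,\chi_\ell:Q\to K$ be the diagonal entries given by Proposition~\ref{prop-Q}(b).

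\subsection*{Pulling back the Procesi bundle}
Lift $X$ and $Y$ to homogeneous elements of $Q$. By Nakayama's lemma they generate $Q$ over $S^W$. So $Q$ is a quotient of $S^W[X,Y]$ that is free of rank $\ell$, and it defines a morphism
$$
\kappa:V/W\longrightarrow\HH .
$$
This morphism is equivariant when $\CC^\times$ acts on $X$ and $Y$ with weights $a$ and $b$. Let $\Gamma$ be the graded $S^W$-algebra of global sections of $\kappa^*\PP$. It is free over $S^W$ by Theorem~\ref{haiman}(a). Put
$$
B:=(\Gamma\ot A^{\ot\ell})^{\Sn}.
$$

\begin{lemma}\label{lem-B}
The $S^W$-module $B$ is free of rank $4^\ell$. The tridegrees of a homogeneous basis are enumerated by $\Ht_\mu(1,tu\mid qu,q^{e_1}t\,;\,q^a,q^b)$.
\end{lemma}

\begin{proof}
The module $B$ is a graded summand of a free module, so it is free. The ideal $\kappa(0)$ has quotient $\Qb$. By \eqref{diagram}, it has the same Hilbert function as $I_\mu$. Theorem~\ref{evain} places both ideals in one connected set of $\CC^\times$-fixed points, and the graded $\Sn$-character of the fibers of $\PP$ is constant on such a set. So the irreducible module indexed by $\lambda$ has graded multiplicity $\Kt_{\lambda\mu}(q^a,q^b)$ in $\Gamma/S^W_+\Gamma$. Now apply the theorem of Berele and Regev. The rank follows from \eqref{identities}.
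\end{proof}

Over $K$, the morphism $\kappa$ classifies the $\ell$ distinct points $(\chi_i(X),\chi_i(Y))$. By Theorem~\ref{haiman}(b), $K\ot_{S^W}\Gamma$ is the ring of $K$-valued functions on $\Sn$, with $X_i(\sigma)=\chi_{\sigma(i)}(X)$ and $Y_i(\sigma)=\chi_{\sigma(i)}(Y)$. Since $\Gamma$ embeds in this ring, we obtain $S^W$-algebra homomorphisms
$$
Q\to\Gamma,\quad\phi\mapsto\phi_{(i)},\qquad\text{where}\quad\phi_{(i)}(\sigma)=\chi_{\sigma(i)}(\phi).
$$
Their images generate $\Gamma$. For $\zeta\in A$, let $\zeta_{(i)}\in A^{\ot\ell}$ denote $\zeta$ placed in the $i$th factor, and put
$$
p(\phi,\zeta):=\sum_{i=1}^\ell\phi_{(i)}\,\zeta_{(i)}\in B .
$$
Evaluation at the identity of $\Sn$ is an isomorphism of algebras
\begin{equation}\label{generic-B}
K\ot_{S^W}B\ \cong\ K\ot A^{\ot\ell},\qquad p(\phi,\zeta)\mapsto\sum_i\chi_i(\phi)\,\zeta_{(i)} .
\end{equation}

The next lemma is Weyl's argument on multisymmetric functions. Feigin and Loktev~\cite{FL} combine it with Haiman's work in a similar way, in their study of Weyl modules.

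\begin{lemma}\label{lem-generate}
The $S^W$-algebra $B$ is generated by the $p(\phi,\zeta)$ with $\phi\in Q$ homogeneous and $\zeta\in\{\alpha,\beta,\gamma\}$.
\end{lemma}

\begin{proof}
The algebra $\Gamma\ot A^{\ot\ell}$ is an $\Sn$-equivariant quotient of the $\ell$th tensor power of $Q\ot A$ over $S^W$. So $B$ is spanned by the sums
$$
[g_1,\ldots,g_k]:=\sum_{i_1,\ldots,i_k\text{ distinct}}(g_1)_{(i_1)}\cdots(g_k)_{(i_k)}
$$
with $g_j\in Q\ot A$ homogeneous. The difference $[g_1][g_2,\ldots,g_k]-[g_1,\ldots,g_k]$ is a signed sum of brackets with $k-1$ entries. By induction on $k$, the elements $[g]$ generate $B$. Finally, $p(\phi,1)$ is the trace of $\phi$, which lies in $S^W$.
\end{proof}

\subsection*{Three families of invariants}
For $\phi\in Q$, define elements of $M$ by
$$
m(\phi,\alpha):=\phi(\theta_E)\in D,\qquad
m(\phi,\beta):=\phi^\tp(df_1)\in\Omega,\qquad
m(\phi,\gamma):=\phi\in\EE .
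$$
For homogeneous $\phi$, the elements $m(\phi,\zeta)$ and $p(\phi,\zeta)$ have the same tridegree.

We view $M$ inside the exterior algebra $M_K:=K\ot\wedge(V^*\oplus V)$. Let $\gamma_i\in K\ot V^*\ot V$ be the projection onto the $i$th eigenline of $Q$, and put
$$
\alpha_i:=\gamma_i(\theta_E),\qquad\beta_i:=\gamma_i^\tp(df_1).
$$
Then
\begin{equation}\label{diagonal}
m(\phi,\zeta)=\sum_i\chi_i(\phi)\,\zeta_i\qquad\text{for }\zeta\in\{\alpha,\beta,\gamma\}.
\end{equation}
By Propositions~\ref{prop-Q}(d) and~\ref{prop-gorenstein}, the $m(\phi,\alpha)$ span $K\ot V$ and the $m(\phi,\beta)$ span $K\ot V^*$. So the $\alpha_i$ and the $\beta_i$ are bases of these two spaces, and $\gamma_i$ is a nonzero multiple of $\beta_i\alpha_i$.

It follows that $M_K$ has a basis consisting of the $4^\ell$ products with one factor from $\{1,\alpha_i,\beta_i,\gamma_i\}$ for each $i$. Let $J_K$ be the ideal generated by the $\gamma_i$. Then $J_K^n$ is spanned by the products with at least $n$ factors $\gamma_i$. We have $\beta_i\alpha_i\in J_K$, and all other products of two of $\alpha_i,\beta_i,\gamma_i$ vanish, apart from $\alpha_i\beta_i=-\beta_i\alpha_i$. Therefore
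\begin{equation}\label{generic-M}
\gr M_K:=\bigoplus_nJ_K^n/J_K^{n+1}\ \cong\ K\ot A^{\ot\ell},\qquad\zeta_i\mapsto\zeta_{(i)} .
\end{equation}

By Lemmas~\ref{lem-B} and~\ref{lem-generate} and Nakayama's lemma, $B$ has an $S^W$-basis $p_1,\ldots,p_{4^\ell}$ consisting of products of the generators $p(\phi,\zeta)$. Let $m_k\in M$ be obtained from $p_k$ by replacing each factor $p(\phi,\zeta)$ with $m(\phi,\zeta)$. Let $n_k$ be the number of factors with $\zeta=\gamma$.

\begin{proposition}\label{prop-independent}
The element $m_k$ lies in $J_K^{n_k}$. Under \eqref{generic-B} and \eqref{generic-M}, its class modulo $J_K^{n_k+1}$ is $p_k$. In particular, the $m_k$ are linearly independent over $K$.
\end{proposition}

\begin{proof}
For a single factor this is the comparison of \eqref{diagonal} with \eqref{generic-B}. Both identifications are multiplicative, so it holds for products. The $p_k$ form a $K$-basis of $K\ot A^{\ot\ell}$, so the $m_k$ form a $K$-basis of $M_K$.
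\end{proof}

\section{Degree sums and proof of Theorems~\ref{thm-formula} and~\ref{thm-structure}}\label{sec-degrees}

The lemma of Gutkin and Opdam (see~\cite[Lemma~4.3]{RS}) states that the polynomial degrees of a homogeneous $S^W$-basis of $(S\ot U)^W$ have sum
$$
\sum_H\ \sum_{j=0}^{m_H-1}j\,\big\langle U,{\det}^j\big\rangle_{W_H}.
$$

\begin{lemma}\label{lem-degrees}
The polynomial degrees of a homogeneous $S^W$-basis of $M$ have sum $4^{\ell-1}(N+N^*)$, and so do those of $m_1,\ldots,m_{4^\ell}$.
\end{lemma}

\begin{proof}
The restriction of $\wedge V^*\ot\wedge V$ to $W_H$ is $4^{\ell-1}(2+\det+\det^{m_H-1})$. So $H$ contributes $4^{\ell-1}m_H$, and $\sum_Hm_H=N+N^*$.

By Lemma~\ref{lem-B}, the second sum is the derivative at $q=1$ of $\Ht_\mu(1,1\mid q,q^{e_1};q^a,q^b)$. By the chain rule and the first identity in \eqref{identities}, this derivative equals
$$
\ell\,4^{\ell-1}(1+e_1)+g'(1),\qquad\text{where}\quad g(q):=\Ht_\mu(1,1\mid1,1\,;\,q^a,q^b).
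$$
Since $s_{\lambda'}(x\mid y)=s_\lambda(y\mid x)$, the second identity in \eqref{identities} and \eqref{diagram} give $g(q)=q^{N^*-\ell}g(q^{-1})$. As $g(1)=4^\ell$, we get $g'(1)=4^\ell(N^*-\ell)/2$. The total is
$$
4^{\ell-1}\big(2N^*+\ell(e_1-1)\big),
$$
which is $4^{\ell-1}(N+N^*)$ by \eqref{selfdual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-formula}]
Express the $m_k$ in a homogeneous $S^W$-basis of $M$. The determinant of the resulting square matrix is nonzero by Proposition~\ref{prop-independent}. It is homogeneous of degree zero by Lemma~\ref{lem-degrees}. So it is a unit, and the $m_k$ form an $S^W$-basis of $M$. Each $m_k$ has the same tridegree as $p_k$, and Lemma~\ref{lem-B} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-structure}]
Let $J$ be the ideal of $M$ generated by the $m(\phi,\gamma)$. By Proposition~\ref{prop-independent}, $M\cap J_K^n$ is the $S^W$-span of the basis elements $m_k$ with $n_k\geq n$. These lie in $J^n$, and $J^n\subset J_K^n$, so $J^n=M\cap J_K^n$. Hence $\bigoplus_nJ^n/J^{n+1}$ embeds as a subalgebra of $\gr M_K\cong K\ot A^{\ot\ell}$. Its image is the $S^W$-span of the $p_k$, which is $B$.
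\end{proof}

\section{Other representations and proof of Theorem~\ref{thm-free}}\label{sec-free}

Let $W$ be real, and put $M_U=(S\ot\wedge V^*\ot U)^W$. We use the criterion of Aramova, Avramov and Herzog~\cite[Thm.~3.1]{AAH}: a finite-dimensional graded module over a complex exterior algebra is free if and only if multiplication by each nonzero linear form is an exact differential on it. To test exactness for all linear forms at once, we form the complex familiar from the Bernstein--Gelfand--Gelfand correspondence.

Let $F$ be the span of $f_1,\ldots,f_\ell$, with coordinates $c_1,\ldots,c_\ell$, and put $f_c=\sum c_if_i$. At any point $\bar v$ of $V/W$, the map $f\mapsto df$ identifies $F$ with the fiber of $\Omega$. This fiber is a module over the fiber of $Q$. Let $\mathcal Z_k\subset V/W\times F$ be the set of pairs $(\bar v,f)$ for which $df$ generates a submodule of dimension at most $k$. It is closed, being defined by minors. By Proposition~\ref{prop-Q}(c) and \eqref{Eprime}, $(0,f)$ lies in $\mathcal Z_k$ exactly when $\rk(f)\leq k$.

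\begin{proof}[Proof of Theorem~\ref{thm-free}]
Let $\Lambda\subset V\times F$ be the subscheme defined by the $\ell$ equations $\partial f_c/\partial x_j=0$.

\medskip\noindent
{\sf Step 1. The components of $\Lambda$.}
Let $L$ be an intersection of reflecting hyperplanes, and let $L^\circ$ be the set of its points that lie in no smaller intersection. By Steinberg's theorem~\cite{Steinberg}, each $v\in L^\circ$ has stabilizer the parabolic subgroup $W_L$, of rank $\codim L$. The map from $V/W_L=L\times(L^\perp/W_L)$ to $V/W$ is \'etale at the image of $v$. So $F$ maps isomorphically onto the cotangent space of $V/W_L$ at that point.

The group $W_L$ has no linear invariants on $L^\perp$. Hence $f\in F$ is critical at $v\in V$ exactly when its covector on $V/W_L$ vanishes along $L$. The points of $\Lambda$ over $L^\circ$ therefore form a vector bundle $\Lambda_L$ of rank $\codim L$, which is irreducible of dimension $\ell$. Thus $\Lambda$ is a complete intersection. Its components are the closures of the $\Lambda_L$, and it has no embedded components.

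The fiber of $\Lambda_L$ at $v$ is the kernel of the evaluation map from the fiber of $\Omega$ to $V^*$. This kernel is stable under $Q$, because $Q\subset\EE$. Hence the closure of $\Lambda_L$ maps into $\mathcal Z_{\codim L}$.

\medskip\noindent
{\sf Step 2. The group $W_L$ acts trivially on the local ring of $\Lambda$ at the generic point of $\Lambda_L$.}
Let $z_1,\ldots,z_k$ be linear coordinates on $L^\perp$, and let $\rho$ be the invariant quadratic form on $L^\perp$. The polynomials $\partial f_c/\partial z_i$ vanish on $L$, so
$$
\frac{\partial f_c}{\partial z_i}=\sum_jg_{ij}z_j ,
$$
where $(g_{ij})$ restricts on $L$ to the Hessian of $f_c$ in the directions of $L^\perp$.

Fix $v\in L^\circ$, and choose $f\in F$ with the same covector on $V/W_L$ as $\rho$. Then $(v,f)\in\Lambda_L$. On $v+L^\perp$, the function $f-\rho$ is constant modulo terms of order at least four. So $(g_{ij})$ is invertible at $(v,f)$, and hence at the generic point of $\Lambda_L$. The $z_j$ therefore vanish in the local ring there. The group $W_L$ fixes the coordinates on $L$ and on $F$, which proves the claim.

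\medskip\noindent
{\sf Step 3. A bound on supports.}
Equip $S[c]\ot\wedge V^*$ with the differential $\sum_ic_i\,df_i\wedge(-)$. This is the Koszul complex of the equations of $\Lambda$. By Step~1, its only cohomology is $\CC[\Lambda]\ot\wedge^\ell V^*$. Tensoring with $U$ and taking invariants gives a bounded complex $M_U[c]$ of finitely generated free $S^W[c]$-modules. Its only cohomology is
$$
G_U:=\big(\CC[\Lambda]\ot\operatorname{sgn}\ot U\big)^W .
$$
Since $\Lambda$ has no embedded components, the support in $\Lambda$ of an element of $G_U$ is a union of components. If it contains $\Lambda_L$, then $(\operatorname{sgn}\ot U)^{W_L}\neq0$ by Step~2, so $\codim L\leq k(U)$. By Step~1, the $S^W[c]$-module $G_U$ is supported in $\mathcal Z_{k(U)}$.

\medskip\noindent
{\sf Step 4. Freeness.}
Let $F_I$ be the span of the $f_i$ with $i\in I$. The set of $f\in F_I$ with $\rk(f)\leq k(U)$ is closed, and is stable under scalars and under the action of $\CC^\times$ that defines the grading. If it contained a nonzero element, it would contain the lowest homogeneous component of that element, contrary to hypothesis.

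So for nonzero $f\in F_I$, the point $(0,f)$ lies outside the support of $G_U$. The complex $M_U[c]$ is split exact after localization at that point, so its fiber there is exact. This fiber is $M_U/S^W_+M_U$ with differential $df\wedge(-)$. By the criterion above, $M_U/S^W_+M_U$ is free over the exterior algebra on the $df_i$ with $i\in I$. Since $M_U$ is free over $S^W$, any homogeneous lift of a basis is a basis of $M_U$ over $\bigwedge_{S^W}\{df_i:i\in I\}$.
\end{proof}

\section{Remarks and questions}\label{sec-questions}

\subsection*{What about the other duality groups?}
The duality groups not covered by Theorem~\ref{thm-formula} are $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$, $G_{34}$ and $G(m,m,\ell)$ with $m,\ell\geq3$. Proposition~\ref{prop-Q} holds for them, but $\Qb$ is not Gorenstein, and the invariant $1$-forms are no longer generated by $df_1$ over $Q$. We do not have a formula in these cases. One would need a variant of $B$ in which the letter $\beta$ takes its coefficients in the dual module of $Q$.

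\subsection*{Why two generators?}
For simply-laced $W$, the algebra $\Qb$ is the local algebra of the corresponding simple plane curve singularity~\cite{Givental,Hertling}. This explains the appearance of $\CC^2$ in those types. Is there a case-free proof of Proposition~\ref{prop-two}? It would make the proof of Theorem~\ref{thm-structure} for Coxeter groups independent of the classification.

\subsection*{Is Theorem~\ref{thm-free} sharp?}
The theorem implies that $\prod_{i\in I}(1+q^{e_i}t)$ divides the numerator of the Hilbert series of $M_U$. For $U=\wedge^rV$, these factors should be compared with the linear factors that Fomin and Reading~\cite{FR} found, case by case, in the face numbers of generalized cluster complexes. We do not know for which $U$ the theorem gives the largest possible set $I$.

\end{document}
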